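\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
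\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\gross}{Gr\"o\ss encharakter}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title[CM lifts of dihedral representations]{The forms with complex multiplication that lift\\ a dihedral Galois representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be an irreducible two-dimensional mod $\ell$ Galois representation of a totally real field, induced from a totally imaginary quadratic extension $K$. For every prime $\ell$, we count the newforms with complex multiplication by $K$, of each weight, level and character, from which $\rho$ arises. Over $\Q$ this removes the hypotheses on $\ell$ and on the Serre weight from a theorem of Billerey and Nuccio, and gives the minimal levels in all cases. We also prove the remaining cases of a conjecture of Dieulefait, Gonz\'alez and Lario, and show that their conjectural bound for the level is true for $\ell\ge5$ and false for $\ell=3$.
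\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$, regard $\Qbar$ as a subfield of $\mathbf{C}$, and choose an embedding of it in $\Qbar_\ell$. A bar denotes reduction to the residue field $\Fbar$, a tilde denotes the Teichm\"uller lift, and $\chi$ is the mod $\ell$ cyclotomic character. Characters and representations are continuous. A representation $\rho\colon\G_\Q\to\GL_2(\Fbar)$ \emph{arises from} a newform $g$ if it agrees, up to semisimplification, with the reduction of the $\ell$-adic representation of $g$.

We call $\rho$ \emph{dihedral} if it is irreducible and induced from a character $\varphi$ of $\G_K$, with $K$ a quadratic field. A newform has \emph{complex multiplication} (CM) by an imaginary quadratic field if it equals its twist by the character of that field. Its Galois representations are then induced from that field. So a dihedral $\rho$ can arise from a CM form only if $K$ can be taken imaginary, which we assume. Let $-D$ be the discriminant of $K$, and let $k(\rho)$, $N(\rho)$ and $\varepsilon(\rho)$ be the weight, level and character defined by Serre \cite[\S\S1--2]{Ser87}.

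The modularity of $\rho$ goes back to Hecke, and Wiese \cite{Wie} obtained the optimal weight and level, with forms that need not have CM. Chen \cite{Che} looked for CM forms when $\rho$ comes from an elliptic curve, and Nualart \cite{Nua} did so when $k(\rho)=2$ and $\varepsilon(\rho)=1$. The result closest to ours is that of Billerey and Nuccio \cite[Th\'eor\`eme~1.1]{BN}. Assuming $\ell\ge5$ and $2\le k(\rho)\le\ell-1$, they find a CM newform of weight $k(\rho)$, of level $N(\rho)$ if $\ell\nmid D$ and $\ell^2N(\rho)$ if $\ell\mid D$. They also control its character when $\varepsilon(\rho)=1$. More recently, Dieulefait, Gonz\'alez and Lario \cite{DGL} found CM forms of weight $2$ for odd $\ell$ with $(\ell,D)\ne(3,3)$, without determining the minimal level. Over totally real fields there is a construction of the same kind in \cite[\S3]{Dim}, under hypotheses on $\ell$ and the weight.

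The question raised in \cite{BN} is whether $\rho$ arises from a CM form of weight $k(\rho)$, and in which minimal level. Our first result answers it with no restriction. We write $I_p$ for an inertia group at $p$.

\begin{theorem}\label{thm:Q}
Let $\ell$ be any prime and let $\rho$ be dihedral, induced from the imaginary quadratic field $K$. Put $N'=\ell^eN(\rho)$, where
\[
e=\begin{cases}
0&\text{if $\ell$ splits in $K$ and $\rho^{I_\ell}\ne0$;}\\
0&\text{if $\ell$ is inert in $K$ and $\rho$ is ramified at $\ell$;}\\
3&\text{if $\ell=2$ and $8\mid D$;}\\
2&\text{otherwise.}
\end{cases}
\]
Let $S$ be the set of newforms of weight $k(\rho)$ with CM by $K$ from which $\rho$ arises.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The level of every form in $S$ is divisible by $N'$.
\item The level $N'$ occurs in $S$, except exactly when $\ell=2$ and $N(\rho)\mid D$. In that case the following levels occur, and every level that occurs is a multiple of one of them\textup{:}
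\begin{itemize}
\item $N'\Norm_{K/\Q}(\fP)$, for each prime $\fP\nmid2$ of $K$\textup{;}
\item $4D$, $16D$ or $8D$, according as $2$ is split, inert or ramified in $K$.
\end{itemize}
\item The set $S$ contains a form of level $N'$ and character $\widetilde{\varepsilon(\rho)}$, except exactly in the following two cases\textup{:}
\begin{itemize}
\item $\ell=D=3$ and $\rho^{I_p}\ne0$ for every prime $p\ne3$\textup{;}
\item $\ell=2$ and $D^2\nmid N(\rho)$.
\end{itemize}
\end{enumerate}
\end{theorem}

We deduce this from a theorem that covers all weights, levels and characters, over any totally real field $F$. Let now $K/F$ be a totally imaginary quadratic extension, with conjugation $c$, quadratic character $\eta$, different $\fD$ and discriminant $\fd$. Let $\varphi\colon\G_K\to\Fbar^\times$ be any character, and put $\rho=\Ind_{\G_K}^{\G_F}\varphi$.

Write $J_F\subset J_K$ for the groups of finite id\`eles, $U\subset J_K$ for the unit id\`eles, and $U(\fc)$ for those congruent to $1$ modulo a nonzero ideal $\fc$ of $\OO_K$. The absolute norm of an ideal, or of the ideal of an id\`ele, is denoted by $\N$. Galois characters are viewed as characters of $J_F$ or $J_K$, with uniformisers corresponding to arithmetic Frobenius elements.

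A \emph{type} is a family of integers $n=(n_\sigma)$, indexed by the embeddings $\sigma\colon K\to\Qbar$, such that $w=n_\sigma+n_{\sigma c}$ is independent of $\sigma$. Put $x^n=\prod\sigma(x)^{n_\sigma}$ for $x\in K^\times$. By continuity this defines $x_\ell^n\in\Qbar_\ell^\times$ for $x\in J_K$, where $x_\ell$ is the component of $x$ in $(K\otimes\Q_\ell)^\times$. A \emph{\gross} of type $n$ is a homomorphism $\delta\colon J_K\to\Qbar^\times$ with open kernel such that $\delta(x)=x^n$ on $K^\times$. We write $\ff_\delta$ for its conductor. Its \emph{character} is the finite order character $\varepsilon$ of $\G_F$ defined by $\delta|_{J_F}=\varepsilon\eta\N^w$. The map $x\mapsto\delta(x)x_\ell^{-n}$ defines an $\ell$-adic character $\delta_\ell$ of $\G_K$. We say that $\delta$ is a \emph{lift} of $\varphi$ if $\delta_\ell$ reduces to $\varphi$.

We use the following classical dictionary; see \cite{Shi} and \cite[\S\S3--4]{Rib} for $F=\Q$, and \cite[\S12]{JL} and \cite{LL} in general. If $\delta\ne\delta\circ c$, there is a Hilbert newform $g_\delta$ with $\ell$-adic representation $\Ind\delta_\ell$, of
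\[
\text{weights }\ |n_\sigma-n_{\sigma c}|+1,\qquad\text{level }\ \fd\Norm_{K/F}(\ff_\delta),\qquad\text{character }\ \varepsilon.
\]
Every newform with CM by $K$ is obtained in this way, from a unique pair $\{\delta,\delta\circ c\}$. The integer $w$ only fixes the Tate twist. For $F=\Q$ and weight $k$ one takes $w=k-1$, so the types are $(k-1,0)$ and $(0,k-1)$. If $\rho$ is irreducible, then $\varphi\ne\varphi\circ c$. In that case $\delta\mapsto g_\delta$ is a bijection from the lifts of $\varphi$ to the newforms with CM by $K$ from which $\rho$ arises.

Given $n$, let $\ff$ be the conductor of the character
\[
\alpha\colon U\longrightarrow\Fbar^\times,\qquad\alpha(u)=\varphi(u)\,\overline{u_\ell^n}.
\]
Away from $\ell$ it is the conductor of $\varphi$. The prime-to-$\ell$ part of $\fd\Norm_{K/F}(\ff)$ is the prime-to-$\ell$ Artin conductor $\fN(\rho)$ of $\rho$ (Lemma~\ref{lem:artin}). A prime $\fl\mid\ell$ of $K$ divides $\ff$ at most once, and
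\begin{equation}\label{eq:fl}
\fl\nmid\ff\quad\Longleftrightarrow\quad\varphi|_{I_\fl}=\prod_{\sigma\text{ inducing }\fl}\psi_\sigma^{n_\sigma}.
\end{equation}
Here $\psi_\sigma$ is the character of $I_\fl$ corresponding to $u\mapsto\overline{\sigma(u)}^{\,-1}$. It is a fundamental character whose level is the residue degree of $\fl$ \cite[Proposition~3]{Ser72}.

Call a finite order character $\varepsilon$ of $\G_F$ \emph{admissible} if $\overline\varepsilon\chi^w=\det\rho$ and $\varepsilon$ takes the value $(-1)^{w+1}$ at every complex conjugation. The character of a lift is always admissible (\S\ref{ss:adm}). For an ideal $\fc$ of $\OO_K$, let $\fc_0$ be the smallest ideal of $\OO_F$ with $\fc\subset\fc_0\OO_K$. Let $W(\fc)$ be the cyclic group of roots of unity in $K$ that are congruent to $1$ modulo $\fc_0\fD$. Call $\fc$ \emph{exceptional} if $\ell$ divides $|W(\fc)|$, that is, if $\zeta_\ell\in K$ and $\fc_0\fD$ divides $1-\zeta_\ell$. Finally, let $h$ be the order of the cokernel of the map of class groups $\mathrm{Cl}_F\to\mathrm{Cl}_K$, and put $\eta(\fp)=0$ for $\fp\mid\fd$.

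\begin{theorem}\label{thm:F}
Let $\ell$, $K/F$, $\varphi$, $n$ and $\fc$ be arbitrary, and let $\varepsilon$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a lift of $\varphi$ of type $n$, character $\varepsilon$ and conductor dividing $\fc$ if and only if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\ff$ divides $\fc$\textup{;}
\item the finite conductor of $\varepsilon\eta$ divides $\fc\cap\OO_F$\textup{;}
\item $x^n=(\varepsilon\eta)(a)\N(a)^w$ whenever $x\in K^\times$, $a\in J_F$ and $x/a\in U(\fc)$.
\end{enumerate}
The number of these lifts is then the largest power of $\ell$ dividing
\begin{equation}\label{eq:count}
\frac{h\,\N(\fc_0)}{[W(\OO_K):W(\fc)]}\prod_{\fp\mid\fc_0}\Bigl(1-\frac{\eta(\fp)}{\N(\fp)}\Bigr).
\end{equation}
\item Assume \textup{(C1)} and \textup{(C2)}. If $\fc$ is not exceptional, then \textup{(C3)} holds. In general it suffices to check \textup{(C3)} for one pair $(x,a)$ such that $x/x^c$ generates $W(\fc)$.
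\item If $\ff$ is not exceptional, the conductors of the lifts of type $n$ and character $\varepsilon$ are exactly the ideals $\lcm(\ff,\ft)$, where $\ft$ satisfies at every prime the explicit condition of Lemma~\ref{lem:local}.
\item If $\ell$ is odd, the Teichm\"uller lift of $\chi^{-w}\det\rho$ is admissible, and for this character \textup{(C1)} implies \textup{(C2)}.
\item If no character is prescribed, there is a lift of type $n$ and conductor dividing $\fc$ if and only if $\ff\mid\fc$ and $x^n=1$ for all $x\in\OO_K^\times\cap U(\fc)$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Suppose $\zeta_\ell\notin K$. Then every type has a lift with Teichm\"uller character and conductor exactly $\ff$, and $\ff$ divides the conductor of every lift of that type. This is the analogue of the theorem of \cite{BN} for Hilbert forms of arbitrary weight. No condition is placed on the ramification of $\ell$ in $F$.
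\item Let $\nu_n(\fc)$ be the number of lifts given by (a), possibly zero, and let $\rho$ be irreducible. The number of newforms with CM by $K$, of given weight, character $\varepsilon$ and exact level $\fN$, from which $\rho$ arises is
\[
\sum_n\ \sum_{\fd\Norm_{K/F}(\fc)=\fN}\ \sum_{\fc'\mid\fc}\mu(\fc/\fc')\,\nu_n(\fc').
\]
Here $\mu$ is the M\"obius function and $n$ runs through the types of that weight, with $w$ fixed. This determines the levels even when $\ff$ is exceptional. Part (c) is a CM counterpart of the description of non-optimal levels by Diamond and Taylor \cite{DT}.
\item By Lemma~\ref{lem:W}, exceptional ideals exist if and only if $K/F$ is $\ell$-bad in the sense of \cite[Definition~3.3]{DR}, a notion that comes from \cite{BDJ}. For $F=\Q$, the ideal $\fc$ is exceptional if and only if $\fc_0=\Z$ and $(\ell,D)$ is $(2,4)$ or $(3,3)$.
\end{enumerate}
\end{remarks}

The first corollary carries over to totally real fields the application to abelian varieties made in \cite{BN}, and uses Raynaud's theorem in the same way.

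\begin{corollary}\label{cor:flat}
Let $\ell\ge5$ be unramified in $F$. Suppose that, at every $\fp\mid\ell$, the representation $\rho$ comes from a finite flat group scheme and $\det\rho|_{I_\fp}=\chi$. Then $\rho$ arises from a newform with CM by $K$ of parallel weight $2$ and level exactly $\fN(\rho)$, whose character is the Teichm\"uller lift of $\chi^{-1}\det\rho$.

This applies, with trivial character, to the $\ell$-torsion of an elliptic curve over $F$ with good reduction above $\ell$, if the image of $\G_F$ normalises a non-split Cartan subgroup.
\end{corollary}

\begin{proof}
The image of $\rho$ has order prime to $\ell$, so $\rho|_{I_\fp}=\phi\oplus\phi'$ with $\phi,\phi'$ tame. By \cite[Corollaire~3.4.4]{Ray}, if one of these characters has order dividing $\ell^r-1$, it is a product of distinct fundamental characters of level $r$. The product of all the fundamental characters of level $r$ is $\chi$. Since $\ell\ge5$, a product of them with exponents in $\{0,1,2\}$ determines its exponents. Hence $\phi\phi'=\chi$ forces $\phi$ and $\phi'$ to involve complementary sets of fundamental characters, and $\phi^2\ne\phi'^2$.

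If $\fp$ ramified in $K$, a generator of tame inertia would act non-trivially on $K$. It would have trace zero in $\rho$, giving $\phi^2=\phi'^2$. So $\ell$ is unramified in $K$. Each $\varphi|_{I_\fl}$ therefore has the shape in \eqref{eq:fl}, with all $n_\sigma\in\{0,1\}$. The relation $\varphi\cdot(\varphi\circ c)=\chi$ on $I_\fl$ gives $n_\sigma+n_{\sigma c}=1$. Thus $n$ is a type of parallel weight $2$ for which $\fd\Norm_{K/F}(\ff)=\fN(\rho)$. As $\zeta_\ell\notin K$, Theorem~\ref{thm:F} provides a lift of conductor $\ff$ with the stated character.

In the case of an elliptic curve, complex conjugations have eigenvalues $1$ and $-1$, so they lie outside the Cartan subgroup. That subgroup therefore cuts out a totally imaginary quadratic extension of $F$, from which the representation is induced.
\end{proof}

Part (a) of the second corollary is \cite[Conjecture~1.2]{DGL}, which is proved there for odd $\ell$ with $(\ell,D)\ne(3,3)$. Part (b) decides the further conjecture of \cite[Remark~3.5]{DGL} that one can take $M\mid N\ell$ for every odd $\ell$. Explicit counterexamples are given in \S\ref{ss:counter}.

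\begin{corollary}\label{cor:DGL}
Let $f=\sum a_mq^m$ be a newform of weight $2$ on $\Gamma_0(N)$, and let $K$ be an imaginary quadratic field of discriminant $-D$. Suppose that $\overline{a_p}=0$ for all primes $p\nmid N\ell$ that are inert in $K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a newform $\sum b_mq^m$ of weight $2$ on some $\Gamma_0(M)$, with CM by $K$, such that $\overline{a_p}=\overline{b_p}$ for all primes $p\nmid NM\ell$.
\item If $\ell\ge5$, one can take $M\mid N\ell$. If $\ell=3$, one can do so except exactly when $3\mid D$ and $3\nmid N$, or when $D=3$ and $N$ is squarefree.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho_f$ be the semisimple mod $\ell$ representation of $f$. Its trace vanishes outside $\G_K$, so $\rho_f(\G_K)$ does not span the matrix algebra. By Burnside's theorem $\G_K$ stabilises a line, on which it acts by a character $\varphi$. If $\rho_f$ is irreducible, it is $\rho=\Ind\varphi$ by Frobenius reciprocity. Otherwise it is a sum of two characters with ratio $\overline\eta$, and it is the semisimplification of $\rho$. In both cases $\det\rho=\chi$, so $\varepsilon=1$ is admissible for the types $(1,0)$ and $(0,1)$. The ideal $D\ff$ satisfies (C1) and (C2) and is not exceptional. This proves (a).

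Let $\ell$ be odd, and exclude the two exceptions in (b). We claim that $D\N(\ff)$ divides $N\ell$ for one of the two types. Its prime-to-$\ell$ part is $N(\rho)$, which divides $N$ by \cite{Car}. Its $\ell$-part divides $\ell^2$. So we may assume $\ell\nmid N$.

Then $\rho|_{I_\ell}$ is $1\oplus\chi$ or $\psi\oplus\psi^\ell$, with $\psi$ fundamental of level $2$ \cite[Theorems~2.5 and~2.6]{Edi}. If $\ell\mid D$, the two characters have the same square, as in the previous proof. This forces $\ell=3$, an excluded case. If $\ell$ splits, the characters have level $1$, so they are $1$ and $\chi$. If $\ell$ is inert, they are exchanged by the $\ell$-th power map, so they are $\psi$ and $\psi^\ell$. In both cases \eqref{eq:fl} shows that $\ff$ is prime to $\ell$ for one of the types. The claim follows.

Unless $\ell=D=3$, we now apply Theorem~\ref{thm:F} with $\fc=\ff$. If $\ell=D=3$, choose a prime $p$ with $p^2\mid N$, and apply it to the non-exceptional ideal $\fc=\lcm(\ff,p\OO_K)$. Here $\ff^c=\ff$, because $\varphi\cdot(\varphi\circ c)$ is unramified outside $3$. So either $\fc=\ff$, or the $p$-part of $\fc$ is $p\OO_K$. In both cases $3\N(\fc)$ divides $3N$.

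Conversely, let $\ell=3$ divide $D$, and let $g_\delta$ have weight $2$, trivial character and level $M\mid3N$. By (C2), the prime above $3$ divides $\ff_\delta$. Hence $9\mid M$ and $3\mid N$. Also $\delta\cdot(\delta\circ c)$ is trivial on $U$, so $\ff_\delta^c=\ff_\delta$. If $D=3$, every prime $p\ne3$ therefore has even exponent in $M$. If moreover $N$ were squarefree, we would get $M=9$, but $S_2(\Gamma_0(9))=0$.
\end{proof}

Section~\ref{sec:cft} identifies the one global obstruction to lifting $\varphi$ with a given character. Section~\ref{sec:proofs} contains the local computations and the proofs of the two theorems. Section~\ref{sec:ex} gives examples at the primes $2$ and $3$.

\section{A lifting proposition in class field theory}\label{sec:cft}

We keep $K/F$, $\varphi$ and $n$, and we add the following notation:

$U_F=U\cap J_F$ is the group of unit id\`eles of $F$;

$V(\fc)=K^\times\cap J_FU(\fc)$ and $H(\fc)=K^\times J_FU(\fc)$;

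$[m]_\ell$ is the largest power of $\ell$ dividing a positive integer $m$.

\subsection{}\label{ss:adm}
Let $\varepsilon$ be a finite order character of $\G_F$, and put $\omega=\varepsilon\eta\N^w$ on $J_F$. Then $\varepsilon$ is admissible if and only if
\begin{equation}\label{eq:omega}
\omega(a)=a^n\quad(a\in F^\times)\qquad\text{and}\qquad\overline{\omega(a)a_\ell^{-n}}=\varphi(a)\quad(a\in J_F).
\end{equation}
Indeed, $a^n=\Norm_{F/\Q}(a)^w$ for $a\in F^\times$. The finite id\`ele $a$ corresponds to the product of the complex conjugations at the places where $a$ is negative. So the first identity is the sign condition. The $\ell$-adic cyclotomic character is $a\mapsto\N(a)\Norm_{F/\Q}(a_\ell)^{-1}$, and the transfer formula gives $\det\rho=\overline\eta\,\varphi|_{J_F}$. So the second identity is the determinant condition. In particular, the character of a lift is admissible.

For admissible $\varepsilon$, restricting the second identity to $U_F$ gives
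\begin{equation}\label{eq:beta}
\varepsilon\eta|_{U_F}=\widetilde\alpha|_{U_F}\cdot\beta,
\end{equation}
where $\beta$ is the component of $\ell$-power order of $\varepsilon\eta|_{U_F}$.

\subsection{}
The first lemma combines Weil's construction of \gross e \cite{Wei} with the correction by a Teichm\"uller lift used in \cite[Proposition~2.1]{BN}.

\begin{lemma}\label{lem:ext}
Let $H\supset K^\times$ be an open subgroup of $J_K$. Let $\delta_0\colon H\to\Qbar^\times$ be a homomorphism with open kernel such that $\delta_0(x)=x^n$ on $K^\times$. Suppose that $\delta_0(x)x_\ell^{-n}$ is a unit reducing to $\varphi(x)$ for every $x\in H$. Then exactly $[J_K:H]_\ell$ lifts of $\varphi$ extend $\delta_0$.
\end{lemma}

\begin{proof}
The group $J_K/H$ is a quotient of a ray class group, so it is finite. As $\Qbar^\times$ is divisible, $\delta_0$ extends to a \gross\ $\delta$. The other extensions are the $\delta\xi$, with $\xi$ a character of $J_K/H$. By hypothesis, $\varphi/\overline{\delta_\ell}$ factors through $J_K/H$. Hence $\delta\xi$ is a lift if and only if $\xi$ is the Teichm\"uller lift of $\varphi/\overline{\delta_\ell}$ times a character of $J_K/H$ of $\ell$-power order.
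\end{proof}

To prescribe the character we take $H=H(\fc)$. The next lemma describes the relations in this group. It uses the map $x\mapsto x/x^c$, familiar from Hasse's unit index.

\begin{lemma}\label{lem:W}
For every ideal $\fc$, we have
\begin{equation}\label{eq:order}
U_FU(\fc)=\{u\in U\ :\ u\equiv u^c\bmod\fc_0\fD\},
\end{equation}
and this group has index $\N(\fc_0)\prod_{\fp\mid\fc_0}(1-\eta(\fp)/\N(\fp))$ in $U$. The map $x\mapsto x/x^c$ induces an isomorphism $V(\fc)/F^\times\simeq W(\fc)$. The index $[J_K:H(\fc)]$ equals \eqref{eq:count}.
\end{lemma}

\begin{proof}
Fix a prime $\fp$ of $F$, let $A$ be the completion of $\OO_F$ at $\fp$, and write $B=\OO_K\otimes_{\OO_F}A=A\oplus A\vartheta$. Then $\vartheta-\vartheta^c$ generates $\fD B$. Write $\fc B=\fc_0\fc'$, where $\fc'$ is an ideal of $B$ not contained in $\fp B$. The algebra $B/(\fc'+\fp B)$ has dimension at most $1$ over $A/\fp A$, so $B=A+\fc'$ by Nakayama's lemma. Therefore
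\[
A+\fc B=A+\fc_0B=\{y\in B\ :\ y\equiv y^c\bmod\fc_0\fD\}.
\]
Suppose that $\fc B\ne B$ and that $y\in B^\times$ is congruent to $a\in A$ modulo $\fc$. Then $a$ is a unit and $y/a\equiv1\bmod\fc$. This proves \eqref{eq:order} at $\fp$, the case $\fc B=B$ being trivial. In particular $U_FU(\fc)=U_FU(\fc_0\OO_K)$. Its index in $U$ is $|(\OO_K/\fc_0\OO_K)^\times|/|(\OO_F/\fc_0)^\times|$, which has the stated value.

Let $x=au\in V(\fc)$, with $a\in J_F$ and $u\in U(\fc)$. Then $x/x^c=u/u^c$ is a unit of $K$ whose archimedean absolute values are all $1$. It is thus a root of unity, and it lies in $W(\fc)$ by \eqref{eq:order}. It equals $1$ exactly when $x\in F^\times$.

Conversely, let $\zeta\in W(\fc)$, and write $\zeta=x/x^c$ by Hilbert's Theorem~90. At each $\fp$ write $x=a_\fp y$, with $a_\fp\in F_\fp^\times$ and $y=r+s\vartheta$, where $r,s\in A$ are not both in $\fp A$. Then
\[
s(\vartheta-\vartheta^c)=y-y^c=(\zeta-1)y^c\in y^c\fc_0\fD B,
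\]
so $s\in y^cB$. If $y$ were not a unit, we would have $s\in\fp A$. Then $r$ would be a unit, and so would $y$, a contradiction. Thus $y$ is a unit with $y\equiv y^c\bmod\fc_0\fD$. By \eqref{eq:order}, $x\in V(\fc)$.

Finally $[J_K:H(\OO_K)]=h$, and
\[
[H(\OO_K):H(\fc)]=\frac{[J_FU:J_FU(\fc)]}{[V(\OO_K):V(\fc)]}=\frac{[U:U_FU(\fc)]}{[W(\OO_K):W(\fc)]}.\qedhere
\]
\end{proof}

\subsection{}
We can now describe the obstruction to lifting.

\begin{proposition}\label{prop:cft}
Let $\varepsilon$ be admissible and let $\fc$ be a multiple of $\ff$. Let $\theta$ be a character of $U(\fc)$ of $\ell$-power order that agrees with $\varepsilon\eta$ on $J_F\cap U(\fc)$. Then
\[
\kappa(x)=x^n\,\omega(a)^{-1}\theta(u)^{-1}\qquad(x=au\in V(\fc),\ a\in J_F,\ u\in U(\fc))
\]
defines a character of $\ell$-power order of $V(\fc)/F^\times\simeq W(\fc)$. There is a lift of type $n$ and character $\varepsilon$ restricting to $\theta$ on $U(\fc)$ if and only if $\kappa=1$. In that case there are $[J_K:H(\fc)]_\ell$ such lifts.
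\end{proposition}

\begin{proof}
By the hypothesis on $\theta$, the formula $\lambda(au)=\omega(a)\theta(u)$ defines a homomorphism on $J_FU(\fc)$ with open kernel. Hence $\kappa$ is well defined. It is trivial on $F^\times$ by \eqref{eq:omega}, so its values are roots of unity by Lemma~\ref{lem:W}.

Both $\alpha$ and $\overline\theta$ are trivial on $U(\fc)$. Together with \eqref{eq:omega}, this gives
\begin{equation}\label{eq:lambda}
\overline{\lambda(y)y_\ell^{-n}}=\varphi(y)\qquad\text{for all }y\in J_FU(\fc).
\end{equation}
Since $\varphi$ is trivial on $K^\times$, we obtain $\overline\kappa=1$. So $\kappa$ has $\ell$-power order.

The lifts in question are those that equal $x\mapsto x^n$ on $K^\times$ and $\lambda$ on $J_FU(\fc)$. These two homomorphisms agree on the intersection $V(\fc)$ if and only if $\kappa=1$. In that case they define a homomorphism $\delta_0$ on $H(\fc)$. By \eqref{eq:lambda}, Lemma~\ref{lem:ext} applies to $\delta_0$.
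\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Local study}
We begin with the conductor away from $\ell$. The following fact is also used in \cite[Lemma~2]{Wie} and in \cite{BN}.

\begin{lemma}\label{lem:artin}
The prime-to-$\ell$ part of $\fd\Norm_{K/F}(\ff)$ is $\fN(\rho)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a closed subgroup of $\G_F$. In any characteristic, Mackey's formula shows that $\dim(\Ind\varphi)^\Gamma$ is the number of double cosets $\Gamma g\G_K$ such that $\varphi$ is trivial on $g^{-1}\Gamma g\cap\G_K$. The characters $\varphi$ and $\widetilde\varphi$ have the same kernel. So $\rho$ and $\Ind\widetilde\varphi$ have the same conductor away from $\ell$. The conductor of $\Ind\widetilde\varphi$ is $\fd$ times the norm of the conductor of $\widetilde\varphi$.
\end{proof}

Next we list the ramification that a lift can acquire. Let $\varepsilon$ be admissible and let $\beta$ be as in \eqref{eq:beta}. For a prime $\fp$ of $F$, let $b$ be the exponent of $\fp$ in the conductor of $\beta$, and put
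\[
\gamma_1=[\N(\fp)-\eta(\fp)]_\ell,\qquad\gamma_j=[\N(\fp)]_\ell\quad(j\ge2).
\]

\begin{lemma}\label{lem:local}
An ideal $\ft$ is the conductor of a character of $U$ of $\ell$-power order extending $\beta$ if and only if the following holds at every $\fp$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $\fp\OO_K=\fP^r$ with $r\in\{1,2\}$. Put $t=\ord_\fP\ft$ and $t_0=\max(0,rb-r+1)$. Then either $t=t_0$, or $t=rj>t_0$ for some integer $j$ with $\gamma_j>1$.
\item Suppose $\fp$ splits, and let $t,t'$ be the exponents in $\ft$ of the two primes above it. Then $\gamma_j>1$ for each nonzero $j\in\{t,t'\}$, and the maximum of $t,t',b$ is attained at least twice. If $t=t'=b>0$, then moreover $\gamma_b>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The question is local at $\fp$. In case (a), an extension of $\beta$ with conductor dividing $\fP^t$ exists if and only if $\lceil t/r\rceil\ge b$, that is, $t\ge t_0$. The number of such extensions of $\ell$-power order is then
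\[
[U:U_FU(\fP^t)]_\ell=\gamma_1\cdots\gamma_{\lfloor t/r\rfloor},
\]
by Lemma~\ref{lem:W}. The exact conductors are the values of $t$ at which the number of extensions increases.

In case (b), we look for two characters $\theta,\theta'$ of $\OO_{F,\fp}^\times$ of $\ell$-power order with $\theta\theta'=\beta$. The characters of $\ell$-power order with conductor dividing $\fp^j$ form a group $X_j$, and $[X_j:X_{j-1}]=\gamma_j$. So the first two conditions are necessary. Assume that they hold. If $t,t',b$ are not all equal, say with $t\le t'$, then any $\theta$ of exponent $t$ makes $\beta/\theta$ of exponent $t'$. If all three are $0$, take $\theta=1$. If $t=t'=b>0$, we need a class in $X_b/X_{b-1}$ different from the two classes of $1$ and $\beta$. Such a class exists if and only if $\gamma_b>2$.
\end{proof}

It remains to compute $\ff$ at $\ell$ in the Serre weight. The case analysis extends that of \cite[\S3.1]{BN}.

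\begin{proposition}\label{prop:serre}
In the situation of Theorem~\ref{thm:Q}, put $k=k(\rho)$. The integer $D\N(\ff)$ is a multiple of $N'$ for both types $(k-1,0)$ and $(0,k-1)$, and equals $N'$ for at least one of them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:artin}, we must show that the smaller of the two values of $m=\ord_\ell(D\N(\ff))$ is $e$. Write $x^n=\sigma(x)^{k-1}$, and let $\fl$ be the prime induced by $\sigma$. We have $\det\rho=\varepsilon(\rho)\chi^{k-1}$, with $\varepsilon(\rho)$ unramified at $\ell$ \cite[Proposition~2]{Ser87}.
\begin{enumerate}[label=(\alph*)]
\item \emph{$\ell$ splits.} Then $\rho|_{I_\ell}=\phi\oplus\phi'$, where $\phi=\varphi|_{I_\fl}$ and $\phi'=\varphi|_{I_{\fl^c}}$, and $\psi_\sigma=\chi$. As $\phi\phi'=\chi^{k-1}$, the condition \eqref{eq:fl} reads $\phi'=1$ at both $\fl$ and $\fl^c$. So $m=0$ if $\phi'=1$, and $m=2$ otherwise. Changing the type exchanges $\phi$ and $\phi'$.
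\item \emph{$\ell$ is inert.} Then $\rho|_{I_\ell}=\phi\oplus\phi^\ell$, with $\phi=\varphi|_{I_\fl}$ tame. We have $m=0$ if $\phi=\psi_\sigma^{k-1}$, and $m=2$ otherwise. As $\sigma$ varies, $\psi_\sigma$ runs through the fundamental characters $\psi,\psi^\ell$ of level $2$. Serre's definition of $k$ \cite[\S\S2.2--2.3]{Ser87} has three cases.
\begin{itemize}
\item If $\phi\ne\phi^\ell$, then $\{\phi,\phi^\ell\}=\{\psi^{a+\ell b},\psi^{\ell a+b}\}$ with $0\le a<b\le\ell-1$, and $k-1=\ell a+b$. So $m=0$ for one type.
\item If $\phi=\chi^a$ with $1\le a\le\ell-2$, then $k-1=(\ell+1)a$ and $\psi^{k-1}=\chi^a$. So $m=0$.
\item If $\phi=1$, then $k=\ell$ and $\psi^{k-1}\ne1$. So $m=2$ for both types.
\end{itemize}
\item \emph{$\ell$ is odd and ramified.} On $\Z_\ell^\times$ we have $\alpha=\overline\eta\,\chi^{1-k}\det\rho=\overline\eta\ne1$. So $\fl\mid\ff$ and $m=2$.
\item \emph{$\ell=2$ is ramified.} The local units at $\fl$ form a pro-$2$ group, so $\fl\nmid\ff$. Thus $m=\ord_2(D)$, which is $2$ or $3$.\qedhere
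\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:F}}
If $\delta$ is a lift of type $n$, then $\delta|_U$ has finite order and reduces to $\alpha$. Thus $\delta|_U=\widetilde\alpha\theta$, with $\theta$ of $\ell$-power order. Let $\ft$ be the conductor of $\theta$. Since $\widetilde\alpha$ and $\theta$ have coprime orders,
\begin{equation}\label{eq:lcm}
\ff_\delta=\lcm(\ff,\ft).
\end{equation}

\emph{Parts \textup{(a)} and \textup{(b)}.} Suppose that $\delta$ has character $\varepsilon$ and is trivial on $U(\fc)$. Then (C1) follows from \eqref{eq:lcm}. Condition (C2) holds, since it says that $\omega$ is trivial on $J_F\cap U(\fc)$. Condition (C3) is the equality $\delta(x)=\delta(a)$.

Conversely, assume (C1) and (C2). Then Proposition~\ref{prop:cft} applies with $\theta=1$, and (C3) says that $\kappa=1$. With Lemma~\ref{lem:W}, this proves (a). Part (b) holds because $\kappa$ is a character of $\ell$-power order of the cyclic group $W(\fc)$.

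\emph{Part \textup{(c)}.} If $\delta$ has character $\varepsilon$, then $\theta$ extends $\beta$ by \eqref{eq:beta}. By \eqref{eq:lcm} and Lemma~\ref{lem:local}, its conductor has the stated form.

Conversely, let $\theta$ be a character of $U$ of $\ell$-power order extending $\beta$, with conductor $\ft$. By \eqref{eq:beta}, it agrees with $\varepsilon\eta$ on $J_F\cap U(\ff)$. As $\ell\nmid|W(\ff)|$, Proposition~\ref{prop:cft} gives a lift $\delta$ of character $\varepsilon$ that equals $\theta$ on $U(\ff)$. Its conductor is a multiple of $\ff$. For a multiple $\fc$ of $\ff$, the lift $\delta$ is trivial on $U(\fc)$ exactly when $\ft\mid\fc$. So $\ff_\delta=\lcm(\ff,\ft)$.

\emph{Part \textup{(d)}.} A complex conjugation is an involution outside $\G_K$, so it has determinant $-1$ in $\rho$. For odd $\ell$, the Teichm\"uller lift $\varepsilon$ of $\chi^{-w}\det\rho$ is therefore admissible. The order of $\varepsilon\eta$ is prime to $\ell$, so $\beta=1$. By \eqref{eq:beta}, $\varepsilon\eta$ is trivial on $J_F\cap U(\ff)$.

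\emph{Part \textup{(e)}.} The conditions are necessary, by \eqref{eq:lcm} and the identity $\delta(x)=x^n$. If they hold, then $\delta_0(xu)=x^n$ is well defined on $K^\times U(\fc)$. Since $\alpha$ is trivial on $U(\fc)$, Lemma~\ref{lem:ext} applies to $\delta_0$.\qed

\subsection{Proof of Theorem~\ref{thm:Q}}
Put $k=k(\rho)$. Recall that $k\in\{2,4\}$ when $\ell=2$ \cite[\S2.6]{Ser87}. Part (a) follows from \eqref{eq:lcm} and Proposition~\ref{prop:serre}. Call a type \emph{optimal} if $D\N(\ff)=N'$. The forms of level $N'$ in $S$ correspond to the lifts of optimal type and conductor $\ff$.

\emph{Part \textup{(b)}.} Let $\fc$ be a multiple of $\ff$. For $x$ in the finite group $\OO_K^\times\cap U(\fc)$, we have $\overline{x^n}=\alpha(x)/\varphi(x)=1$. So $x\mapsto x^n$ has $\ell$-power order on this group. By Theorem~\ref{thm:F}(e), a lift with conductor dividing $\fc$ exists as soon as the group does not contain $\zeta_\ell$.

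The level $N'$ therefore occurs unless $\zeta_\ell\in K$ and $\varphi$ is unramified outside $\ell$. For odd $\ell$, this would force $\ell=D=3$, and $\varphi$ would factor through the ray class group modulo $\sqrt{-3}$. That group is trivial, which contradicts the irreducibility of $\rho$.

We are left with $\ell=2$ and $\varphi$ unramified outside $2$. By Lemma~\ref{lem:artin}, the second condition is equivalent to $N(\rho)\mid D$. Since $(-1)^{k-1}=-1$, a lift with conductor dividing $\fc$ exists if and only if $\ff\mid\fc$ and $\fc\nmid2$. Let $\fl$ be a prime above $2$. Then $\ff$ divides $\fl$; note that $\ff=\OO_K$ when $2$ splits, because the residue fields are $\F_2$. So $N'$ does not occur.

Among the multiples of $\ff$ not dividing $2$, those minimal for divisibility are the $\ff\fP$ with $\fP\nmid2$ and the $\fl^{1+\ord_\fl(2)}$. By minimality, each of them is the exact conductor of a lift, and the conductor of any lift is divisible by one of them. The ideal $\ff\fP$ gives a level divisible by $N'\N(\fP)$, with equality for an optimal type. The ideal $\fl^{1+\ord_\fl(2)}$ has norm $4$, $16$ or $8$, according as $2$ is split, inert or ramified. This proves (b).

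\emph{Part \textup{(c)}.} Take an optimal type, $\fc=\ff$ and $\varepsilon=\widetilde{\varepsilon(\rho)}$.

Suppose first that $\ell$ is odd. By Theorem~\ref{thm:F}, the required lift exists if $\ff$ is not exceptional. The ideal $\ff$ is exceptional if and only if $\ell=D=3$ and no rational prime $p$ divides $\ff$. When $\ell=D=3$, the prime $3$ does not divide $\ff$, and a prime $p\ne3$ divides $\ff$ exactly when $\rho^{I_p}=0$. So $\ff$ is exceptional exactly in the first case listed in (c).

We show that (C3) fails in that case. The group $\rho(I_3)$ is cyclic, generated by an element of trace zero. The square of this element is $\pm1$, because $\varphi$ has order at most $2$ on inertia above $3$. Hence $\rho|_{I_3}$ is $1\oplus\chi$ or $\psi^2\oplus\psi^6$, and $k$ is $2$ or $3$. By Lemma~\ref{lem:W} we have $U=U_FU(\ff)$, so $\zeta_3/a\in U(\ff)$ for some $a\in U_F$. For the pair $(\zeta_3,a)$, the left side of (C3) is $\zeta_3^{\pm(k-1)}$, which has order $3$. The right side is $(\varepsilon\eta)(a)$, which has order prime to $3$.

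Suppose now that $\ell=2$. Then $\varepsilon$ has odd order and $k$ is even, so $\varepsilon$ is admissible, and $\beta=\eta|_{U_F}$. By \eqref{eq:beta}, condition (C2) holds if and only if $D$ divides $\ff\cap\Z$. As $4$ does not divide $\ff\cap\Z$, this means that $D$ is odd and that every ramified prime of $K$ divides $\ff$. By Lemma~\ref{lem:artin}, this is equivalent to $D^2\mid N(\rho)$. When it holds we have $D\ne4$, so $\ff$ is not exceptional and (C3) holds as well.\qed

\section{Numerical examples}\label{sec:ex}

\subsection{}
Let $\rho$ be the representation on the $2$-torsion of the elliptic curve $X_0(11)$. Its image is $\GL_2(\F_2)$, it is induced from $K=\Q(\sqrt{-11})$, and it has $N(\rho)=11$ and $k(\rho)=2$. The prime $2$ is inert in $K$. The character $\varphi$ is a non-trivial character of the ray class group modulo $2$, which is $\F_4^\times$. Thus $N'=11$, and we are in the special case of Theorem~\ref{thm:Q}(b). The level $11$ does not occur, while $33$, $55$, $121$ and $176$ do. In particular, the set of levels has no least element for divisibility.

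To write down a form of level $33$, put $\pi=(1+\sqrt{-11})/2$, which has norm $3$. Every ideal prime to $\pi$ has a unique generator $x\equiv1\bmod\pi$. Sending the ideal to $x$ defines a \gross, whose theta series is
\[
q+\frac{1-\sqrt{-11}}{2}\,q^3-2q^4+\sqrt{-11}\,q^5+\cdots.
\]
This \gross\ reduces to $x\OO_K\mapsto x\bmod2$, which is $\varphi$ or $\varphi\circ c$.

\subsection{}
Take $\ell=3$ and $K=\Q(\sqrt{-3})$. Let $\fP$ be a prime of norm $13$. The ray class group modulo $\fP$ has order $2$; let $\varphi$ be its non-trivial character. Then $N(\rho)=13$ and $k(\rho)=2$, and $\varepsilon(\rho)$ is the quadratic character modulo $13$. We have $\ff=\sqrt{-3}\,\fP$ and $N'=117$.

By Theorem~\ref{thm:Q}, $\rho$ arises from a form of weight $2$ and level $117$ with CM by $K$, but from none with character $\left(\frac{\cdot}{13}\right)$. The ideal $3\fP$ is not exceptional. So Theorem~\ref{thm:F} gives a form with this character in level $351$.

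\subsection{}\label{ss:counter}
The elliptic curve $X_0(19)$ has a rational point of order $3$, so $a_p\equiv1+p\pmod3$ for $p\nmid57$. Its newform satisfies the hypothesis of Corollary~\ref{cor:DGL} with $\ell=D=3$, and $M$ cannot divide $57$.

The bound $M\mid N\ell$ also fails for other fields $K$. Consider the elliptic curve
\[
Y^2=X^3+14X^2-7X,
\]
of discriminant $56^3$. Its conductor $N$ is prime to $3$, and counting points gives $a_3=a_5=2$. Because the discriminant is a cube, the image of the mod $3$ representation has order prime to $3$ \cite[\S5.3]{Ser72}. It therefore lies in a Sylow $2$-subgroup of $\GL_2(\F_3)$, which is the normaliser of a non-split Cartan subgroup $C$. The elements of this normaliser outside $C$ have trace zero.

No element of $C$ has eigenvalues $1$ and $-1$. Complex conjugation has these eigenvalues, and so does some element of $I_3$, since the reduction at $3$ is ordinary. Hence $C$ cuts out an imaginary quadratic field $K$ ramified at $3$, and $3\mid a_p$ for every $p\nmid3N$ inert in $K$. As $3\nmid a_5$, we have $K\ne\Q(\sqrt{-3})$. By Corollary~\ref{cor:DGL}, the newform of this curve is congruent modulo a prime above $3$ to a form of weight $2$ on some $\Gamma_0(M)$ with CM by $K$, but never with $M\mid3N$.

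\begin{thebibliography}{Ser87}

\bibitem[BN]{BN} N. Billerey and F. A. E. Nuccio Mortarino Majno di Capriglio, \emph{Repr\'esentations galoisiennes di\'edrales et formes \`a multiplication complexe}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 651--670.

\bibitem[BDJ]{BDJ} K. Buzzard, F. Diamond and F. Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989), 785--801.

\bibitem[Che]{Che} I. Chen, \emph{Surjectivity of mod $\ell$ representations attached to elliptic curves and congruence primes}, Canad. Math. Bull. \textbf{45} (2002), 337--348.

\bibitem[DR]{DR} F. Diamond and D. A. Reduzzi, \emph{Crystalline lifts of two-dimensional mod $p$ automorphic Galois representations}, arXiv:1509.04979.

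\bibitem[DT]{DT} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. \textbf{115} (1994), 435--462.

\bibitem[DGL]{DGL} L. Dieulefait, J. Gonz\'alez and J.-C. Lario, \emph{Modular forms of CM type mod $\ell$}, arXiv:2505.16529.

\bibitem[Dim]{Dim} M. Dimitrov, \emph{Galois representations modulo $p$ and cohomology of Hilbert modular varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 505--551.

\bibitem[Edi]{Edi} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[LL]{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\mathrm{SL}(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[Nua]{Nua} J. Nualart, \emph{Minimal lifts of dihedral $2$-dimensional Galois representations}, Bull. Braz. Math. Soc. \textbf{42} (2011), 359--371.

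\bibitem[Ray]{Ray} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Rib]{Rib} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser87]{Ser87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\Qbar/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Shi]{Shi} G. Shimura, \emph{On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields}, Nagoya Math. J. \textbf{43} (1971), 199--208.

\bibitem[Wei]{Wei} A. Weil, \emph{On a certain type of characters of the id\`ele-class group of an algebraic number-field}, in Proc. Int. Symp. on Algebraic Number Theory (Tokyo and Nikko, 1955), 1956, 1--7.

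\bibitem[Wie]{Wie} G. Wiese, \emph{Dihedral Galois representations and Katz modular forms}, Doc. Math. \textbf{9} (2004), 123--133.

\end{thebibliography}

\end{document}
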